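# Identifying whether a latent factor or its indicators are causally efficacious

Claude

*Autonomous unpublished manuscript*

**Summary**. A latent factor model is called structural when the latent variable, and not its indicators, affects subsequent outcomes. Existing tests can reject this interpretation, but they can neither confirm it nor say which effects are present when it fails. In this paper, we show that the effects of the latent variable and of its indicators are separately identified, without instruments and without any indicator known to be inert. Given the measurement model, we allow the outcome to be the sum of an arbitrary function of the indicators, an unknown monotone function of the latent, and an error of known shape and unknown scale. All three are identified whenever two conditional distributions of the latent given the indicators cross, as they do in graded response models for Likert items. For continuous indicators and a normal outcome error we find every exception. In the linear factor model with a latent effect of known sign, the only exception is the fully linear Gaussian model. With sufficiently many indicators, identification extends to arbitrary interactions between the latent and unknown summaries of the indicators. We give a consistent estimator for ordinal items and discuss the implications for measurement and for causal inference with multiple causes.

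## 1. Introduction

Scales are usually justified by showing that one latent variable accounts for the dependence among their items. VanderWeele and Vansteelandt (2022) pointed out that this says nothing about whether the latent variable or the items affect later outcomes. They called the factor model *structural* when only the latent does, derived restrictions that must then hold, and rejected them for a widely used measure of life satisfaction. Xu et al. (2026) have extended such tests to several factors and to mediation analysis. The question that motivates these tests nevertheless remains unanswered. A rejection does not show how much of an association is due to the latent and how much to the indicators. A failure to reject, even with unlimited data, does not show that the indicators are inert.

The same question arises in causal inference with multiple causes, where the indicators are treatments and the latent variable is their shared confounder (Wang and Blei, 2019). D'Amour (2019) showed that the effects are not identified in the linear Gaussian model. He also showed that, when the outcome model is unrestricted, knowing the joint distribution of the treatments and the confounder does not help. Zheng et al. (2021) accordingly developed bounds. Point identification has been obtained from auxiliary variables or from treatments with null effects (Miao et al., 2023), in linear non-Gaussian systems (Hoyer et al., 2008), and with a categorical confounder and a parametric outcome model (Saha et al., 2026). The result closest to ours is that of Kong et al. (2022). They consider a linear Gaussian factor model and a binary outcome with a linear predictor and a confounder effect of known sign, and show that every non-degenerate link other than the probit yields identification.

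Here we let the indicators affect the outcome through a completely arbitrary function, and the latent through an arbitrary monotone function. We show that two different causal explanations can agree on the observed data only if the conditional distributions of the latent given the indicators are totally ordered. This holds for any measurement model. For continuous, conditionally independent indicators and a normal outcome error, we then give a necessary and sufficient condition for identification. It shows that, within the linear factor model and for a latent effect of known sign, D'Amour's Gaussian counterexample is the only one. The same argument identifies outcome models in which the indicators interact with the latent.

By D'Amour's theorem some restriction on the outcome is unavoidable. Ours is that the outcome has an additive error whose distribution is known up to scale, as in normal regression or Weibull survival models. We also take the measurement model as given, since our concern is with what can be learned once it has been established.

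## 2. Latent Factor Models and Identification

Let $\eta$ be a real latent variable with distribution $\pi$, and let $X=(X_1,\ldots,X_d)$ be its indicators. We write $P_x$ for the conditional distribution of $\eta$ given $X=x$ and call it the posterior.

*Assumption 1*. The joint distribution of $(\eta,X)$ is known, and every $P_x$ has the same null sets as $\pi$.

It suffices to know this distribution up to an increasing transformation of $\eta$. An example is the linear factor model

$$X_i=\lambda_i\eta+\varepsilon_i,\qquad i=1,\ldots,d. \tag{1}$$

With $d\ge3$, non-zero loadings, independent errors, finite variances and non-vanishing characteristic functions, its components are determined by the distribution of $X$ up to the location, scale and orientation of $\eta$ (Anderson and Rubin, 1956; Kotlarski, 1967). Assumption 1 itself requires neither linearity nor conditional independence. The second part of it is a positivity condition: no response pattern rules out any value of the latent.

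We suppose that the outcome is generated by the structural equation

$$Y=f(X)+g(\eta)+\sigma e, \tag{2}$$

where $f$ is measurable, $g:\mathbb R\to\mathbb R$ is monotone, $\sigma\ge0$, and $e$ is independent of $(\eta,X)$. None of $f$, $g$ and $\sigma$ is known. Changing the indicators from $x'$ to $x$ changes the outcome by $f(x)-f(x')$. The factor model is thus structural with respect to $Y$ exactly when $f$ is constant, and the latent has no effect of its own when $g$ is constant. Measured covariates can be handled by conditioning on them throughout.

*Assumption 2*. The distribution of $e$ is known. For every $0\le\rho<1$ we have $e\overset{d}{=}\rho e+\zeta_\rho$, where $\zeta_\rho$ is independent of $e$ and has a continuous distribution function.

Such a distribution is self-decomposable (Sato, 1999). The normal distribution satisfies Assumption 2. So does the logarithm of a standard exponential variable, with $\zeta_\rho=-\rho\log S_\rho$ for $S_\rho$ positive stable of index $\rho$ (Shanbhag and Sreehari, 1977). So also does the logistic distribution, which is that of the difference of two such logarithms. With $Y$ a log survival time, model (2) therefore includes lognormal, Weibull and log-logistic regression.

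We call $(f,g,\sigma)$ *identified* if every triple giving the same distribution of $(X,Y)$ agrees with it almost surely, apart from moving a constant between $f$ and $g$. We say that the posteriors *cross* if there is no set of $x$ of probability one on which they are totally ordered by stochastic dominance. When there are finitely many response patterns, this means that two of the posterior distribution functions cross.

*Theorem 1*. Suppose that Assumptions 1 and 2 hold. Let $(f_0,g_0,\sigma_0)$ and $(f_1,g_1,\sigma_1)$, with $g_0,g_1$ non-decreasing and $\sigma_0\ge\sigma_1$, give the same distribution of $(X,Y)$, and put $h=f_0-f_1$.

(a) If $\sigma_0=\sigma_1$, then $h(X)$ and $g_1(\eta)-g_0(\eta)$ are almost surely equal to the same constant.

(b) If $\sigma_0>\sigma_1$, then for all $x,x'$ in a set of probability one, $h(x)\ge h(x')$ implies that $P_x$ stochastically dominates $P_{x'}$.

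Consequently, if the direction of $g$ is known and the posteriors cross, then $(f,g,\sigma)$ is identified.

All proofs are given in the Appendix. Part (a) is the quantile matching argument familiar from nonseparable models (Matzkin, 2003). The substance lies in part (b). If two explanations disagree about $\sigma$, then what one attributes to the latent, the other attributes to noise. After the shared noise is cancelled, we are left with

$$g_1(\eta)\overset{d}{=}g_0(\eta)+h(x)+\zeta\qquad\text{under }P_x, \tag{3}$$

where $\zeta$ is independent noise whose distribution does not depend on $x$. Now compare two response patterns. An increasing transformation leaves the largest gap between two distribution functions unchanged, whereas adding noise strictly reduces it. A gap in the direction opposite to the shift $h(x)-h(x')$ would therefore have to be smaller than itself. Equivalently, (3) makes $P_x$ the stationary distribution of a monotone Markov chain driven by the single number $h(x)$.

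Note that the argument never uses the form of $f$. The identifying information comes from patterns that leave us uncertain about the latent in different ways. Someone who gives one very high and one very low answer, for example, may be less well located than someone who gives two middling answers.

## 3. Identification and Estimation in Particular Measurement Models

We first determine all failures of identification for continuous indicators, then relax the additivity in (2), and finally turn to ordinal items.

### 3.1 Continuous indicators

*Assumption 3*. The indicators are independent given $\eta$, and at least two of them are not independent of $\eta$. Each $X_i$ takes values in an open interval and has, given $\eta=a$, a positive density $p_i(x_i\mid a)$ that is continuous in $a$ and continuously differentiable in $x_i$. The marginal density of $X$ is finite and continuous.

In the next result the direction of $g$ need not be known.

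*Theorem 2*. Suppose that Assumptions 1 and 3 hold, that $e$ is standard normal and that the true $\sigma$ is positive. If $g$ is only known to be monotone, then $f$ is determined up to an additive constant unless one of the following holds, and is not determined if either holds.

(i) There is a monotone function $\theta$ such that $\theta(\eta)$ given $X=x$ is $N\{\mu(x),1\}$ for every $x$, and $g(\eta)$ is almost surely an affine function of $\theta(\eta)$.

(ii) For every $x$, the distribution of $g(\eta)$ given $X=x$ is symmetric, and its centre $c(x)$ is not constant.

If (ii) holds and (i) does not, the only candidates are $f$ and $f+2c$, up to constants. If the direction of $g$ is known, then $(f,g,\sigma)$ is identified if and only if (i) fails.

Under either exception, $Y$ is symmetrically distributed given $X$. Asymmetry of the outcome at even one value of $x$, which is a property of the observed distribution, therefore guarantees that the effects of the indicators are identified.

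Exception (i) has a familiar form. Conditional independence forces $\mu(x)=\sum_i t_i(x_i)$ and makes the density of $X$ proportional to $\prod_i b_i(x_i)\exp\{\mu(x)^2/2\}$, for some functions $t_i$ and $b_i$. These are the pairwise interaction models that arise from Holland's (1990) Dutch identity and that link factor models to network models (Marsman et al., 2018).

Exception (ii) can occur on its own. Take $\lambda_i=1$ in (1), let $\eta$ and the errors have densities proportional to $\exp(-\cosh u)$, and let $g(\eta)=\eta$. Every posterior density is then proportional to $\exp\{-A\cosh(a-c)\}$ for some $A$ and $c$ depending on $x$.

*Corollary 1*. Suppose that model (1) holds with $d\ge2$ and non-zero loadings, that $\eta$ has support $\mathbb R$, and that the errors are independent of one another and of $\eta$, with positive, bounded, continuously differentiable densities. Suppose that Assumptions 1 and 2 hold and that the direction of $g$ is known.

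(a) The triple $(f,g,\sigma)$ is identified unless the errors $\varepsilon_i$ are all normal or are all affine functions of logarithms of gamma variables.

(b) If $e$ is normal and $\sigma>0$, identification fails if and only if $\eta$ and all the $\varepsilon_i$ are normal and $g$ is affine.

The two families in (a) are those that are both location families and one-parameter exponential families (Ferguson, 1962). By (b), a single non-normal error, a non-normal latent, or any curvature in $g$ is enough to separate the two kinds of effect.

### 3.2 Interactions between the latent and its indicators

Model (2) gives everyone the same effect of the indicators. To allow this effect to vary with the latent, consider

$$Y=M\{u(X),\eta\}+S\{u(X)\}\,e. \tag{4}$$

Here $u$ is a continuous map into $\mathbb R^k$, the function $M(u,a)$ is continuous in $u$ and non-decreasing in $a$, and $S\ge0$ is continuous. All three functions are unknown. The indicators thus act through $k$ unknown summaries, which may interact with the latent in any way compatible with monotonicity and may also alter the error scale.

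Write $\ell_i(x_i,a)=\partial\log p_i(x_i\mid a)/\partial x_i$. The *rank* of the measurement model at $x$ is the dimension of the span of $\ell_1(x_1,\cdot),\ldots,\ell_d(x_d,\cdot)$, regarded as functions on the support of $\pi$ modulo constants.

*Theorem 3*. Suppose that Assumptions 1–3 hold and that the rank is at least $2k+1$ on a dense set of $x$. Then, in model (4), $S\{u(x)\}$ and $M\{u(x),a\}$ are identified for every $x$ and $\pi$-almost every $a$. The rank condition holds in model (1) whenever $d\ge2k+1$, the loadings are non-zero, $\eta$ has support $\mathbb R$, and the independent errors are logistic or Student $t$.

The distribution of $Y$ under any intervention that fixes $X=x$ is then identified, by averaging (4) over $\pi$. Some limit on $k$ is needed. If $\eta$ is continuous and the dependence on $x$ is unrestricted, the data can be reproduced with no error at all, by matching the quantiles of $Y$ given $X=x$ to those of $P_x$.

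### 3.3 Ordinal indicators

We return to model (2). In the graded response model (Samejima, 1969), the items are independent given $\eta$ and

$$\mathrm{pr}(X_i\ge j\mid\eta)=G\{\alpha_i(\eta-b_{ij})\},\qquad j=2,\ldots,K_i,$$

where $\alpha_i>0$, $b_{i2}<\cdots<b_{iK_i}$, and $G$ is the logistic or the normal distribution function. In the Rasch, two-parameter logistic and partial credit models, the items are again independent given $\eta$, but

$$\mathrm{pr}(X_i=j\mid\eta)\propto\exp(\alpha_{ij}\eta+\beta_{ij}),\qquad j=1,\ldots,K_i. \tag{5}$$

The posteriors under (5) never cross, so these models require a separate argument.

*Corollary 2*. Suppose that Assumptions 1 and 2 hold and that the direction of $g$ is known. Then $(f,g,\sigma)$ is identified in each of the following cases.

(a) The items follow a graded response model, two of them have at least three categories, and the support of $\eta$ is unbounded above and below.

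(b) The items follow (5), at least one of them depends on $\eta$, and $\eta$ and $e$ are normal.

For estimation, suppose that there are finitely many response patterns, each with positive probability, and normalize $f(x_0)=0$ at a reference pattern $x_0$. From $N$ independent and identically distributed observations, let $\hat F_x$ be the empirical distribution of $Y$ among those with pattern $x$. Let $\hat P_x$ be the posterior under a fitted measurement model. Choose $(\hat f,\hat g,\hat\sigma)$, with $\hat g$ non-decreasing, to minimize to within $1/N$ the criterion

$$\max_x\ L\big[\hat F_x,\ \text{distribution of } f(x)+g(\eta)+\sigma e\text{ when }\eta\sim\hat P_x\big], \tag{6}$$

where $L$ is the Lévy distance.

*Theorem 4*. Suppose that Assumptions 1 and 2 hold, that $(f,g,\sigma)$ is identified among triples with $g$ non-decreasing, that $\pi$ is continuous with support $\mathbb R$, and that each $\hat P_x$ converges weakly to $P_x$ almost surely. Then, almost surely, $\hat f(x)\to f(x)$ for every $x$, $\hat\sigma\to\sigma$, and $\hat g(a)\to g(a)$ at every continuity point of $g$.

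In particular, $\max\hat f-\min\hat f$ consistently estimates the largest direct effect of the indicators. This quantity is zero exactly when the model is structural with respect to $Y$.

## 4. Example: Life Satisfaction and Time to Death

VanderWeele and Vansteelandt (2022) studied the five seven-category items of the Satisfaction with Life Scale (Diener et al., 1985) in relation to mortality over four years. We do not reanalyse those data, but use the design to show what the results require.

Suppose that the items follow a graded response model with a normal latent, and that the hazard of death at time $t$ is

$$\sigma^{-1}t^{1/\sigma-1}\exp[-\{f(X)+g(\eta)\}/\sigma].$$

This is model (2) for the log survival time. Suppose also that, with the responses held fixed, greater life satisfaction is not harmful, so that $g$ is non-decreasing. The posterior of a person answering 1 and 7 to the first two items crosses that of an otherwise identical person answering 2 to both. By Corollary 2(a), the hazard ratios among all $7^5$ response patterns at a fixed value of the latent are identified, as is the whole curve $g$.

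Ending follow-up at a fixed date does not alter this conclusion. The survival function given $X=x$ is a Laplace transform evaluated at $t^{1/\sigma}$. It is therefore analytic in $t>0$ and is determined by its values during follow-up.

The times of death are, however, essential. A binary indicator of death supplies one probability per response pattern, and an arbitrary $f$ can match those probabilities whatever $g$ may be.

## 5. Implications and Conclusions

First, the structural interpretation of a factor model can be confirmed as well as rejected. Within model (2), and outside the exceptions above, no set of direct effects of the indicators can imitate an effect of the latent. When direct effects are present, their size is identified.

Second, the linear Gaussian model gives a misleading picture of what is possible. It is the usual setting for showing that the two kinds of effect cannot be separated, but Corollary 1 shows it to be an exception. Treating Likert responses as Gaussian discards the differences in the shapes of the posteriors on which identification rests. The same remark applies to multiple treatments with a scalar shared confounder.

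Third, these conclusions depend on assumptions that need substantive support. The latent must be univariate, its effect monotone, and the shape of the outcome error correctly specified. Independence of $e$ and $X$ excludes unmeasured causes of the outcome that act on particular items. With finitely many ordinal items, Assumption 1 generally requires a model for the distribution of the latent (Cui and Xu, 2026). We have not established identification when the error distribution is entirely unknown.

Finally, Theorem 4 gives consistency but no rate. Estimating an unrestricted $g$ involves deconvolution, so convergence may be slow, and we expect precision to be poor near the exceptional models. Applications will often call for more parsimonious forms of $f$ and $g$. The results here show that identification does not then depend on the forms chosen.

**Appendix**

*Preliminaries.* We use three standard facts.

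(F1) Under Assumption 2, $e$ and $\zeta_\rho$ are infinitely divisible. Hence the characteristic function of $e$ has no zeros, and $\zeta_\rho$, being non-degenerate, has unbounded support (Sato, 1999, Sections 7, 15 and 24).

(F2) Two non-decreasing functions of $\eta$ with the same distribution are almost surely equal, since their sublevel sets are nested half-lines of equal probability.

(F3) The convolution of any distribution with $N(0,\tau^2)$ has a positive density, which extends to an entire function bounded by a multiple of $\exp\{(\operatorname{Im}v)^2/2\tau^2\}$ and thus of order at most two. By Hadamard's theorem, the ratio of two such functions with the same zeros is the exponential of a polynomial of degree at most two (Boas, 1954).

Suppose that two triples with $\sigma_0\ge\sigma_1$ give the same distribution of $(X,Y)$. By (F1) we may cancel the characteristic function of $\sigma_1e$, which gives (3) for almost every $x$. Here $\zeta=0$ if $\sigma_0=\sigma_1$, and otherwise $\zeta=\sigma_0\zeta_{\sigma_1/\sigma_0}$. In the latter case $g_1(\eta)$ has no atoms. The intervals on which $g_1$ is constant are then null, so $\eta$ is almost surely a monotone function of $g_1(\eta)$.

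*Lemma 1*. Let $g_0,g_1$ be monotone, and let $\zeta$ be independent of $\eta$, with a continuous distribution and unbounded support. Suppose that $g_1(\eta)\overset d=g_0(\eta)+c+\zeta$ when $\eta\sim P$, and that the same holds with $c'$ in place of $c$ when $\eta\sim P'$.

(a) If $c=c'$, then $P=P'$.

(b) If $g_0,g_1$ are non-decreasing and $c\ge c'$, then $P(\eta\le a)\le P'(\eta\le a)$ for all $a$.

*Proof of Lemma 1.* Put

$$D(a)=P(\eta\le a)-P'(\eta\le a),\qquad D_j(v)=P\{g_j(\eta)\le v\}-P'\{g_j(\eta)\le v\}.$$

For (b), let $\Delta=\sup D$ and suppose that $\Delta>0$. Since $g_1(\eta)$ has no atoms, $D(a)=D_1\{g_1(a)\}$. Since the sublevel sets of $g_0$ are half-lines, $D_0\le\Delta$. Since $c\ge c'$,

$$D_1(v)\le E\,D_0(v-c'-\zeta).$$

The function $D_0$ vanishes at $\pm\infty$, so there is an $R$ with $D_0\le\Delta/2$ outside $[-R,R]$. The support of $\zeta$ contains two points more than $2R$ apart, so $\omega=\sup_w\mathrm{pr}(|w-\zeta|\le R)<1$. It follows that

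$$\Delta\le\sup D_1\le\omega\Delta+(1-\omega)\Delta/2<\Delta,$$

which is a contradiction.

For (a), let $\Delta=\sup|D|$. Whatever the directions of $g_0$ and $g_1$, we have $|D(a)|=|D_1\{g_1(a)\}|$, $|D_0|\le\Delta$ and $D_1(v)=E\,D_0(v-c-\zeta)$. The same argument applied to absolute values gives $\Delta=0$. ∎

*Proof of Theorem 1.* If $\sigma_0=\sigma_1$, then (3) and (F2) give $g_1(\eta)=g_0(\eta)+h(x)$ almost surely under $P_x$, and hence under $\pi$. As this holds for almost every $x$, part (a) follows. Part (b) is Lemma 1(b) applied to (3). The case of non-increasing $g$ follows on replacing $\eta$ by $-\eta$. ∎

*Two consequences of Assumption 3.* By Scheffé's lemma, $P_x$ is continuous in $x$ in total variation. If $x_n\to x$ and (3) holds at each $x_n$, then $h(x_n)$ is bounded by tightness. Any limit point satisfies (3) at $x$, and (3) determines the shift uniquely. We may therefore take $h$ to be continuous and (3) to hold for every $x$.

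Next, suppose that $r$ of the functions $\ell_i(x_i^*,\cdot)$ are linearly independent modulo constants. Choose $a_0,\ldots,a_r$ in the support of $\pi$ such that the matrix with entries $\ell_i(x_i^*,a_j)-\ell_i(x_i^*,a_0)$ is non-singular. This matrix is the Jacobian, in the $r$ chosen coordinates, of

$$x\mapsto\Big[\sum_i\log\{p_i(x_i\mid a_j)/p_i(x_i\mid a_0)\}\Big]_{j=1,\ldots,r}.$$

If $P_x=P_{x'}$, the two likelihoods are proportional on the support of $\pi$, by continuity in $a$, and this map takes the same value at $x$ and $x'$. By the inverse function theorem,

$$x\mapsto P_x\text{ is one-to-one on a small ball about }x^*\text{ in those }r\text{ coordinates.} \tag{A1}$$

The next lemma is a version of the Koopman–Pitman–Darmois theorem (Koopman, 1936).

*Lemma 2*. Under Assumptions 1–3, if two triples with monotone $g_0,g_1$ and $\sigma_0>\sigma_1$ give the same distribution, then there is a non-constant function $T$ on the support of $\pi$ such that

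$$\ell_i(x_i,a)=t_i'(x_i)T(a)+c_i(x_i)$$

for continuous functions $t_i'$ and $c_i$. Thus $P_x(da)$ is proportional to $\exp\{s(x)T(a)\}$ times a fixed measure, where $s(x)=\sum_it_i(x_i)$ ranges over a non-degenerate interval.

*Proof of Lemma 2.* By Lemma 1(a), $h(x)=h(x')$ implies $P_x=P_{x'}$. If $\ell_i(x_i,\cdot)$ and $\ell_j(x_j,\cdot)$ were linearly independent modulo constants for some $i\ne j$, then by (A1) the continuous real function $h$ would be one-to-one on a disc. This is impossible, so every such pair is dependent.

Two indicators, say the first two, depend on $\eta$. There are thus $x_1^*$ and $x_2^*$ at which $\ell_1$ and $\ell_2$ are non-constant. Put $T=\ell_1(x_1^*,\cdot)$. Modulo constants, each $\ell_j(x_j,\cdot)$ with $j\ne1$ is a multiple of $T$, and each $\ell_1(x_1,\cdot)$ is a multiple of $\ell_2(x_2^*,\cdot)$ and hence of $T$. Evaluating at two values of $a$ shows that the coefficients are continuous. Integrating in $x_i$ completes the proof. ∎

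*Proof of Theorem 2.* We begin with sufficiency. Under (i), write $g=a_0+\beta\theta$. The function $\mu$ is not constant, because the posteriors are not all equal. For any $\tilde\beta$ with $\tilde\beta^2<\beta^2+\sigma^2$, the triple

$$\big\{f+(\beta-\tilde\beta)\mu,\ \ a_0+\tilde\beta\theta,\ \ (\beta^2+\sigma^2-\tilde\beta^2)^{1/2}\big\}$$

gives the same distribution, and $\tilde\beta\ne\beta$ can be chosen to preserve the direction of $g$. Under (ii), the triple $(f+2c,-g,\sigma)$ gives the same distribution.

For necessity, take two triples with the same distribution. In Steps 1 and 2 we suppose that $\sigma_0>\sigma_1$, so that $\zeta\sim N(0,\tau^2)$ with $\tau>0$, and we deduce (i). Put $V=g_1(\eta)$ and $W=g_0(\eta)$. Almost surely, $W=B(V)$ with $B$ monotone, and $T(\eta)=\Theta(V)$ for some function $\Theta$. By Lemma 2 we may index the posteriors by $s$, shifted so that $0$ is interior to its range. We write $P_s$, $E_s$ and $h(s)$ accordingly, and absorb a constant into $g_0$ so that $h(0)=0$.

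*Step 1: $\Theta$ is affine.* By (3) and (F3), the density $q_s$ of $V$ under $P_s$ is positive and entire. Almost everywhere on the real line, $q_s/q_0$ is a constant multiple of $\exp(s\Theta)$. For every positive integer $n$, the meromorphic function $q_s/q_0$ is therefore a constant multiple of $(q_{s/n}/q_0)^n$. The order of each of its zeros and poles is divisible by every $n$, so it has none. By (F3), $\Theta$ is almost everywhere a polynomial of degree one or two.

Suppose that the degree is two. After rescaling $s$, we have $dP_s/dP_0\propto\exp\{-s(V-v_0)^2\}$ for some $v_0$, and this defines $P_s$ for all $s>-\epsilon$, for some $\epsilon>0$. For $s$ near zero, (3) gives

$$|E_se^{itV}|^2=e^{-\tau^2t^2}\,|E_se^{itW}|^2 .$$

Both sides are real analytic in $s>-\epsilon$, so the identity holds for all $s>0$. As $s\to\infty$, $V$ converges in probability to $v_0$, because $q_0$ is positive and continuous. The left side then tends to one, while the right side is at most $e^{-\tau^2t^2}$. Hence the degree is one, and after rescaling $s$ we have $dP_s/dP_0\propto e^{sV}$.

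*Step 2: $V$ is normal and $W$ is affine in $V$.* For small $s$, equation (3) under $P_0$ gives

$$E_0e^{sV}=e^{s^2\tau^2/2}E_0e^{sW}<\infty.$$

Let $W^{(s)}$ have the $P_0$-distribution of $W$ tilted by $e^{sw}$. Tilting a convolution tilts each factor, so under $P_s$ the variable $V$ is distributed as $W^{(s)}+s\tau^2+\zeta$. Compare this with (3) and cancel $\zeta$. Under $P_s$, the variable $W$ is then distributed as $W^{(s)}+\delta(s)$, where $\delta(s)=s\tau^2-h(s)$. Since $\delta(s)=E_sW-EW^{(s)}$, this function is analytic near zero, with $\delta(0)=0$.

Put $Q=V-W$. Applying this equality of distributions to the function $e^{-sw}\psi(w)$, for any $\psi\ge0$, gives

$$E_0\{e^{sQ}\psi(W)\}=e^{J(s)}E_0\,\psi\{W+\delta(s)\},\qquad J(s)=s^2\tau^2/2-s\delta(s). \tag{A2}$$

In particular, $J$ is the cumulant generating function of $Q$ near zero.

Suppose first that $\delta$ vanishes identically near zero. By (A2), $Q$ is $N(0,\tau^2)$ and independent of $W$. Given any event $\{W\le w\}$ of positive probability, $V=W+Q$ then has support $\mathbb R$. But $B$ is monotone, so if that event had probability less than one it would confine $V$ to a half-line. Hence $W$ is constant and $V$ is normal.

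Suppose instead that $\delta$ is not identically zero. By (A2), the distribution of $W$ has the same null sets as its translates by an interval of shifts, and hence as all of its translates. It therefore has an almost everywhere positive density $r$. As $W$ has no atoms and has support $\mathbb R$, $V$ is almost surely a finite monotone function of $W$. Thus $Q=Q(W)$ for a locally bounded function $Q$, and (A2) becomes

$$\log r\{w-\delta(s)\}=\log r(w)+sQ(w)-J(s)\quad\text{for almost every }w.$$

The function $Q$ is not almost everywhere constant, since otherwise $r$ would be both periodic and integrable. Applying the shifts $\delta(s)$ and $\delta(t)$ in both orders gives

$$s\,[Q\{w-\delta(t)\}-Q(w)]=t\,[Q\{w-\delta(s)\}-Q(w)].$$

Divide by $t$ and let $t\to0$. In the sense of distributions in $w$,

$$Q\{w-\delta(s)\}-Q(w)=-s\,\delta'(0)\,Q'(w). \tag{A3}$$

If $\delta'(0)=0$, then $Q$ has an interval of periods and is constant, so $\delta'(0)\ne0$. Differentiating (A3) twice at $s=0$ gives $\delta'(0)^2Q''=\delta''(0)Q'$. Hence $Q'(w)=be^{\kappa w}$ for some $b\ne0$ and real $\kappa$.

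If $\kappa\ne0$, then (A3) gives $e^{-\kappa\delta(s)}=1-\kappa\delta'(0)s$, so that near zero

$$J(s)=s^2\tau^2/2+\kappa^{-1}s\log\{1-\kappa\delta'(0)s\}.$$

In this case $Q$ is bounded on one side. On one of the half-lines $s>0$ and $s<0$, its cumulant generating function is therefore finite, analytic and $O(|s|)$, and it must be the analytic continuation of the displayed expression. On each half-line, however, that expression either becomes infinite at a finite point or grows like $s^2$. So $\kappa=0$.

It follows that $Q$ is a non-constant affine function of $W$. By (A3), $\delta$ is linear, so $J$ is quadratic and $Q$ is normal. Hence $W$ is normal, and $V=W+Q$ is a non-degenerate affine function of $W$.

In both cases $V$ is normal under $P_0$, and so is normal with the same variance under every $P_s$, and $W$ is affine in $V$. This is (i), with $\theta$ a multiple of $g_1$.

*Step 3: equal scales.* Suppose that $\sigma_0=\sigma_1$ and that $h$ is not constant. By Theorem 1(a), $g_0$ and $g_1$ have opposite directions. Put $A_0=g_0(\eta)$ and $A_1=-g_1(\eta)$, which are monotone in the same direction. With $z=-h(x)$, equation (3) says that $A_0\overset d=z-A_1$ and $A_1\overset d=z-A_0$ under $P_x$. A comonotone pair is determined in distribution by its margins, so

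$$(A_0,A_1)\overset d=(z-A_1,\ z-A_0)\quad\text{under }P_x.$$

By Assumption 1, the support $\Gamma$ of $(A_0,A_1)$ does not depend on $x$. It is invariant under the reflections $(y_0,y_1)\mapsto(z-y_1,z-y_0)$ for an interval of values of $z$, since $h$ is continuous and non-constant. Composing these shows that $\Gamma$ is invariant under all translations along the diagonal. But $\Gamma$ is totally ordered coordinatewise, so it is a single diagonal line. Thus $g_1(\eta)+g_0(\eta)$ is almost surely constant. Equation (3) then says that $g_0(\eta)$ is symmetric under $P_x$, with centre $-h(x)/2$ plus a constant. This gives (ii) and the two candidates for $f$.

When the direction of $g$ is known, Step 3 cannot arise, and Theorem 1(a) gives the last assertion. ∎

*Proof of Corollary 1.* Assumption 3 holds, by dominated convergence. If identification fails, Theorem 1(a) shows that there are two equivalent triples with different scales, and Lemma 2 applies. Let $\psi_i$ be the derivative of the log density of $\varepsilon_i$, which is continuous and non-constant. Then

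$$\psi_i(x_i-\lambda_ia)=t_i'(x_i)T(a)+c_i(x_i)\quad\text{for all }x_i\text{ and }a.$$

The constants and the translates of $a\mapsto\psi_i(-\lambda_ia)$ therefore span the two-dimensional space generated by $1$ and $T$. A finite-dimensional translation-invariant space of continuous functions consists of exponential polynomials (Anselone and Korevaar, 1964). So this space is spanned by $\{1,a\}$ or by $\{1,e^{\kappa a}\}$ with $\kappa\neq0$. In the first case every error is normal, and in the second every error has a log-gamma density up to location and scale. This proves (a).

For (b), Steps 1 and 2 above show that $T(\eta)$ is a non-constant affine function of a variable $V$ with normal posteriors. Hence $T$ is unbounded in both directions, and the first case applies. The errors are then normal, $V$ is affine in $\eta$, the posteriors of $\eta$ are normal, and $g_0$ and $g_1$ are affine. Dividing a posterior density by the normal likelihood shows that $\eta$ is normal. Conversely, the linear Gaussian model satisfies Theorem 2(i). ∎

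*Proof of Theorem 3.* Take two specifications $(u_j,M_j,S_j)$, $j=0,1$, with the same distribution. Put $m_j(x,a)=M_j\{u_j(x),a\}$ and $\sigma_j(x)=S_j\{u_j(x)\}$. Under each specification, the distribution of $Y$ given $X=x$ is weakly continuous in $x$, so the two agree for every $x$.

Suppose that the open set $\{\sigma_0>\sigma_1\}$ is not empty. By the rank condition and (A1), it contains a closed ball of dimension $2k+1$ on which $x\mapsto P_x$ is one-to-one. The map $(u_0,u_1)$ is continuous from the boundary sphere of this ball into $\mathbb R^{2k}$. By the Borsuk–Ulam theorem, it takes the same value at two distinct points $x$ and $x'$.

At these two points the functions $m_j(x,\cdot)$ and the scales $\sigma_j(x)$ coincide. Cancelling the smaller error shows that

$$m_1(x,\eta)\overset d=m_0(x,\eta)+\zeta$$

under both $P_x$ and $P_{x'}$, with the same $\zeta$. By Lemma 1(a), $P_x=P_{x'}$, which is a contradiction. By symmetry, $\sigma_0=\sigma_1$ everywhere. Cancelling the whole error and applying (F2) gives $m_0(x,\cdot)=m_1(x,\cdot)$ almost surely under $P_x$, and hence under $\pi$.

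For logistic or $t$ errors, $\psi_i$ is real analytic and has complex poles. It is thus not an exponential polynomial, and its translates span an infinite-dimensional space. We can therefore choose $x_1,\ldots,x_{2k+1}$ successively so that the functions $\psi_i(x_i-\lambda_i\,\cdot)$ are linearly independent modulo constants. A determinant witnessing this is a non-zero real analytic function of $x$, and so is non-zero on a dense set. ∎

*Proof of Corollary 2.* For (a), let the first two items have at least three categories. Let $x$ begin with $(1,K_2)$, let $x'$ begin with $(2,2)$, and let the two patterns agree elsewhere. Then $dP_x/dP_{x'}$ is proportional to

$$\frac{\mathrm{pr}(X_1=1\mid\eta=a)}{\mathrm{pr}(X_1=2\mid\eta=a)}\times\frac{\mathrm{pr}(X_2=K_2\mid\eta=a)}{\mathrm{pr}(X_2=2\mid\eta=a)}.$$

Let $a\to\infty$. For logistic $G$, the first factor is bounded away from zero and the second grows exponentially. For normal $G$, the first is at least $e^{-Ca}$ and the second is at least $e^{ca^2}$, for some positive $C$ and $c$. As $a\to-\infty$ the two factors exchange roles. The ratio thus tends to infinity in both tails, so $P_x$ puts more mass than $P_{x'}$ on all sufficiently remote half-lines on either side. The posteriors cross, and Theorem 1 applies.

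For (b), take $\eta$ to be standard normal. The posterior density is proportional to $\exp\{-a^2/2+s(x)a\}/Z(a)$, where $s(x)=\sum_i\alpha_{ix_i}$ and

$$Z(a)=\prod_i\sum_j\exp(\alpha_{ij}a+\beta_{ij})$$

is an exponential sum with at least two distinct real exponents. By Theorem 1(a), it suffices to rule out two equivalent triples with $\sigma_0>\sigma_1$ and $g_0,g_1$ non-decreasing. Given such triples, $g_1$ is strictly increasing and $\eta=\gamma(V)$, where $V=g_1(\eta)$ and $\gamma$ is continuous and non-decreasing. By (3) and (F3), the posterior densities $q_x$ of $V$ are positive and entire.

Choose $x,x'$ with $s(x)\ne s(x')$. Then $q_x/q_{x'}$ is proportional to $\exp[\{s(x)-s(x')\}\gamma]$. So $\gamma$ is real analytic, and $\gamma'$ extends to a meromorphic function whose poles are simple with real residues. A change of variables gives

$$q_x(v)\,Z\{\gamma(v)\}=C\,\gamma'(v)\exp\{-\gamma(v)^2/2+s(x)\gamma(v)\} \tag{A4}$$

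for a constant $C>0$. This identity persists under analytic continuation of $\gamma$ along paths that avoid the poles.

Suppose that $v_0$ is a pole, with residue $\nu\ne0$, and approach it along a line segment. There $\gamma(v)=\nu\log(v-v_0)+O(1)$, so $\operatorname{Im}\gamma$ is bounded and $|\operatorname{Re}\gamma|\to\infty$. One extreme term dominates $Z(\gamma)$, and (A4) yields

$$\log|q_x(v)|=-\tfrac12\nu^2\log^2|v-v_0|+O\big(\big|\log|v-v_0|\big|\big).$$

A non-zero entire function cannot vanish this quickly, so $\gamma'$ has no poles. Thus $q_x$ and $q_{x'}$ have the same zeros, and by (F3), $\gamma$ is a non-constant polynomial.

The function $Z$ has infinitely many complex zeros, since otherwise Hadamard's theorem would make it a polynomial times a single exponential. Since $\gamma$ maps onto $\mathbb C$, the left side of (A4) has infinitely many zeros. The right side has finitely many, which is a contradiction. ∎

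*Proof of Theorem 4.* We work on the event of probability one on which every $\hat F_x$ and $\hat P_x$ converges weakly to its target. The true $g$ is continuous $\pi$-almost everywhere, so criterion (6) tends to zero at the true triple. The fitted distributions therefore converge weakly to the true ones and are tight.

Adding an independent variable cannot increase the largest probability of an interval of given length. So $\hat\sigma$ is bounded, and $\hat f(x)+\hat g(\eta)$ is tight under $\hat P_x$. Taking $x=x_0$, and using monotonicity and the full support of $P_{x_0}$, shows that $\hat g(a)$ is bounded for each $a$.

By Helly's theorem, every subsequence has a further subsequence along which $\hat\sigma\to\sigma^*$ and $\hat g\to g^*$ at the continuity points of a finite non-decreasing $g^*$. Because $P_x$ has no atoms, the distribution of $\hat g(\eta)$ under $\hat P_x$ converges to that of $g^*(\eta)$ under $P_x$. Hence $\hat f(x)$ is also bounded, and we may suppose that $\hat f\to f^*$.

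The triple $(f^*,g^*,\sigma^*)$ gives the true distribution of $(X,Y)$ and has $f^*(x_0)=0$. By identification, $f^*=f$, $\sigma^*=\sigma$ and $g^*=g$ almost surely. Since $\pi$ has full support, $g^*$ is continuous and equal to $g$ at every continuity point of $g$. Every subsequence thus has a further subsequence with the stated limits. ∎
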